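\documentclass[a4paper,11pt]{article}
\usepackage{array}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Kthree}{\mathrm{K3}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The number of moduli spaces of polarized Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
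\maketitle

\section{Introduction}\label{sec:intro}

Let $h$ be a vector of positive degree in the Enriques lattice $E=U\oplus E_8(-1)$. Its $\Orth(E)$-orbit determines two quasi-projective varieties of dimension $10$: the moduli space $\cM^a_{\En,h}$ of numerically polarized Enriques surfaces, and its double cover $\widehat\cM^a_{\En,h}$, the moduli space of Enriques surfaces with an ample line bundle of numerical type $h$. Gritsenko and Hulek \cite[Theorem 1.1]{GH} proved that these varieties fall into finitely many isomorphism classes as $h$ varies. In this paper we determine the classes.

The closest earlier result is due to Dutour Sikiri\'c and Hulek \cite{DH}, who asked how many different moduli spaces there are. They showed by computer that the arithmetic groups used to construct $\cM^a_{\En,h}$ form $87$ conjugacy classes. This leaves open whether non-conjugate groups give non-isomorphic varieties, and it does not count the double covers. The irreducible components of the moduli spaces were studied by Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} and determined by Knutsen \cite{Kn}, who proved that $\widehat\cM^a_{\En,h}$ is connected exactly when $h\notin 2E$. Our main result is the following.

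\begin{theorem}\label{theo:count}
As $h$ runs through the primitive vectors of positive degree, the spaces $\cM^a_{\En,h}$ form exactly $87$ isomorphism classes and the spaces $\widehat\cM^a_{\En,h}$ form exactly $265$. No class occurs in both lists. If non-primitive polarizations are allowed, the connected components of the spaces $\widehat\cM^a_{\En,h}$ represent precisely these $352$ classes.
\end{theorem}

One can read off from $h$ to which class it leads. Let $R(h)$ be the finite root system formed by the $-2$-vectors of $E$ orthogonal to $h$, and let $Q$ be the lattice which it generates. We call $h$ {\em inner} if $h\equiv x \bmod 2E$ for some $x\in Q$. In this case $x/2$ defines an element $\eta(h)\in Q^\vee/Q$ of order at most $2$.

\begin{theorem}\label{theo:criterion}
Let $h,h'\in E$ have positive degree.
\begin{itemize}
\item[\rm(i)] $\cM^a_{\En,h}\cong\cM^a_{\En,h'}$ if and only if $R(h)\cong R(h')$.
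\item[\rm(ii)] $\widehat\cM^a_{\En,h}\cong\widehat\cM^a_{\En,h'}$ if and only if one of the following holds: both vectors are inner and some isomorphism $R(h)\cong R(h')$ takes $\eta(h)$ to $\eta(h')$; or neither is inner, $R(h)\cong R(h')$ and $h^2\equiv h'^2 \bmod 4$.
\end{itemize}
\end{theorem}

Both theorems concern the coarse moduli spaces as abstract varieties, and both remain true for biholomorphic equivalence. The birational classification is coarser, and we do not determine it. For example, the classical spaces of degrees $4$ and $6$, with root systems $D_9$ and $E_7+A_2$, are both rational, see \cite[\S 4]{GH}.

After some lattice theory in Section \ref{sec:lattices}, we show in Section \ref{sec:polarized} that every component of $\widehat\cM^a_{\En,h}$ is an open subset of an arithmetic quotient of the period domain. This answers \cite[Question 4.3]{GH}. The main step is Theorem \ref{theo:rigid}: every biholomorphic map between two of the spaces is induced by an isometry of the period lattice. This also gives their automorphism groups. The modular forms needed for the proof are constructed in Section \ref{sec:forms}, and the count is carried out by hand in Section \ref{sec:count}.

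An isomorphism between complements of divisors in locally symmetric varieties need not extend to these varieties. This is pointed out by Baldi, Farb, Javanpeykar and Stover \cite{BFJS}, who treat the automorphisms of the moduli orbifold of smooth cubic surfaces. Here we must rule out that a removed divisor is exchanged with a divisor at infinity, and we must recover the orbifold structure from the coarse space. We do this with pluricanonical forms built from the weight $4$ forms of Kond\=o \cite{Kon} and from Poincar\'e series of the kind used by Looijenga \cite{Loo1}, \cite{Loo2}. The ground field is always the field of complex numbers.

\section{The Enriques lattices and their root systems}\label{sec:lattices}

We use the conventions of \cite{GH}, where the facts in the next two paragraphs can be found. Write $L_{\Kthree}=U\oplus E\oplus E$ and let $\rho(u,x,y)=(-u,y,x)$. The eigenlattices of $\rho$ are
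$$
M=\{(0,x,x)\}\cong E(2),\qquad N=\{(u,x,-x)\}= U\oplus E(2).
$$
We identify both discriminant groups with $V=E/2E$, the class $\bar x$ of $x\in E$ corresponding to $x/2\in E(2)^\vee$. The space $V$ carries the quadratic form $q(\bar x)=x^2/2 \bmod 2$, of Arf invariant $0$, and the associated bilinear form $b$. It has $496$ non-isotropic and $527$ non-zero isotropic vectors. An isometry $g$ of $E$, $M$ or $N$ induces $\bar g\in\Orth(V)$. A pair of isometries of $M$ and $N$ extends to $L_{\Kthree}$ exactly when they agree on $V$.

Let $\cD_N$ be a component of the type IV domain of $N$ and $\Orth^+(N)$ its stabilizer. The map $\Orth^+(N)\to\Orth(V)$ is surjective, and we denote its kernel by $\widetilde\Orth^+(N)$. A vector $x$ of negative length defines a hyperplane section $H_x\subset\cD_N$ and a reflection $\sigma_x$. A $-4$-vector $l\in N$ is {\em even} if $l/2\in N^\vee$. Its {\em class} is the image $\alpha\in V$ of $l/2$, which is non-isotropic, and $\sigma_l$ induces the transvection $t_\alpha(z)=z+b(z,\alpha)\alpha$. The reflections in $\Orth^+(N)$ are those in the $-2$-vectors and in the even $-4$-vectors. The $-2$-vectors form one $\widetilde\Orth^+(N)$-orbit, and so do the even $-4$-vectors of any given non-isotropic class $\alpha$ (see the proof of \cite[Theorem 5.1]{GH}). We write $\cH_{-2}$ and $\cH_\alpha$ for the corresponding unions of hyperplanes.

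Let $e,f$ be the standard basis of $U\subset N$. We shall need the sublattice
$$
N_0=\ZZ(e+f)\oplus\ZZ(e-f)\oplus E(2),\qquad 2N^\vee=2\ZZ e\oplus 2\ZZ f\oplus E(2)\subset N_0\subset N.
$$
Up to scaling it is the odd unimodular lattice of Allcock \cite{All}, to whom the equality of groups below is due.

\begin{lemma}\label{lem:N0}
The $-2$-vectors of $N$ generate $N_0$, and $\Orth(N_0)=\Orth(N)$. The product of two $-2$-vectors is even. Given two $-2$-vectors, there is a third which is orthogonal to neither.
\end{lemma}
\begin{proof}
For $x\in E(2)$ the length of $me+nf+x$ is $2$ modulo $4$ exactly when $m$ and $n$ are odd. So the $-2$-vectors lie in $N_0$, where all products are even. For $x\in E(2)$ the vector $\delta_x=e-(1+x^2/2)f+x$ has length $-2$, and $\delta_x+\delta_y-\delta_{x+y}-\delta_0=(x,y)f$. Hence the $\delta_x$ generate a lattice containing $2f$, $e-f$ and $E(2)$, which must be $N_0$. This gives $\Orth(N)\subset\Orth(N_0)$. The converse holds since $2N^\vee=\{z\in N_0\mid z^2\equiv0 \bmod 4\}$. Finally, for $z\neq0$ the product $(z,\delta_x)$ is a non-zero polynomial in $x$, which proves the last claim.
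\end{proof}

Thus $\Orth(N)$ acts on the exact sequence of $\FF_2$-vector spaces
$$
0\longrightarrow N/N_0\cong\FF_2\longrightarrow \widehat V:=N^\vee/N_0\longrightarrow V\longrightarrow 0 .
$$

We next recall the structure of $\Orth(E)$, see \cite[Chapter II]{CD} and \cite[\S 3]{DH}. The lattice $E$ has a basis of $-2$-vectors $r_0,\dots,r_9$, whose diagram is the chain $r_1,\dots,r_9$ with $r_0$ attached to $r_3$. Their reflections and $-1$ generate $\Orth(E)$. Let $\omega_0,\dots,\omega_9$ be the dual basis. Every $h$ of positive degree is equivalent to a vector $\sum a_i\omega_i$ with all $a_i\ge0$, and such a vector has positive degree unless it is a multiple of $\omega_9$. The $r_i$ with $a_i=0$ form a basis of the root system $R=R(h)$, and the stabilizer of $h$ in $\Orth(E)$ is the Weyl group $W(R)$. In particular the lattice $Q$ generated by $R$ is primitive in $E$, of rank at most $9$.

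Let $\bar R\subset V$ be the image of $R$ and $V_R=Q/2Q$ its span. The image $\overline W(R)\subset\Orth(V)$ of $W(R)$ is generated by the $t_\alpha$ with $\alpha\in\bar R$. If $r,r'\in R$ have the same image in $V$, then $r'=\pm r$, because the lengths of the two vectors $(r\pm r')/2$ of the even negative definite lattice $h^\perp$ add up to $-2$.

\begin{definition}\label{def:pair}
An {\em admissible pair} $(R,c)$ consists of a root system of the form $R=R(h)$ and a vector $c\in V_R^\perp$. Two admissible pairs are {\em equivalent} if an element of $\Orth(V)$ takes $(\bar R,c)$ to $(\bar R',c')$.
\end{definition}

Every admissible pair has the form $(R(h),\bar h)$, with $h$ primitive if $c\ne0$. Indeed, $V_R^\perp$ is spanned by the $\bar\omega_i$ with $r_i\notin R$, and we can take the corresponding $a_i$ to be $1$ or $2$.

For an admissible pair we choose a lift $\hat c\in\widehat V$ of $c$ and put
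$$
\Gamma_{R,c}=\{g\in\Orth^+(N)\mid \bar g\in\overline W(R),\ g(\hat c)=\hat c\},\qquad
\cH_R=\bigcup_{\alpha\in\bar R}\cH_\alpha ,
$$
$$
\cM_{R,c}=\Gamma_{R,c}\backslash\cD_N,\qquad
\cM^a_{R,c}=\Gamma_{R,c}\backslash\bigl(\cD_N\setminus(\cH_{-2}\cup\cH_R)\bigr).
$$
The group $\Gamma_{R,c}$ contains $-1$ and does not depend on the lift. It has index at most $2$ in $\Gamma_{R,0}$, since $\overline W(R)$ fixes $c$. These objects depend only on $(\bar R,c)$, so equivalent pairs give isomorphic varieties. For $x\in E(2)$ consider the Eichler transvection
$$
\tau_x(z)=z+(z,e)x-(z,x)e-\tfrac12x^2(z,e)e .
$$
It lies in $\widetilde\Orth^+(N)$ and sends $\hat c$ to $\hat c+b(c,\bar x)e$. Therefore
\begin{equation}\label{equ:eichler}
\tau_x\in\Gamma_{R,c}\iff b(c,\bar x)=0 .
\end{equation}
In particular $\Gamma_{R,c}$ determines $c$, and its index in $\Gamma_{R,0}$ is $2$ if $c\ne0$.

If $R$ has an irreducible component $E_7$, we let $\nu\in V_R$ be the class of $2x$, where $x\in E_7^\vee\setminus E_7$. This vector is non-isotropic, lies in $V_R^\perp$ and does not belong to $\bar R$.

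\begin{lemma}\label{lem:ramification}
The ramification divisor of $\cD_N\to\cM_{R,c}$ is $\cH_{-2}\cup\cH_R\cup\cH_\nu$ if $R$ has a component $E_7$, and $\cH_{-2}\cup\cH_R$ otherwise. The ramification index is $2$ along each component.
\end{lemma}
\begin{proof}
By \cite[Corollary 2.13]{GHS} the elements other than $\pm1$ which fix a divisor pointwise are reflections, up to sign. So we have to list the reflections in $\Gamma_{R,c}$. A $-2$-vector lies in $N_0$, so its reflection acts trivially on $\widehat V$. Let $l$ be an even $-4$-vector of class $\alpha\in V_R$. If $z\in N^\vee$ represents $\hat c$, then $(z,l)\equiv b(c,\alpha)=0 \bmod 2$. Hence $\sigma_l(z)-z=(z,l)l/2\in 2N^\vee$, and $\sigma_l$ fixes $\hat c$. It remains to show that $t_\alpha\in\overline W(R)$ exactly for $\alpha\in\bar R$ and for $\alpha=\nu$.

Let $t_\alpha=\bar w$ with $w\in W(R)$. Suppose $b(\alpha,\bar r)=1$ for some $r\in R$. Then $w(r)$ has image $\bar r+\alpha$, so $(r,w(r))=\pm1$, and one of $r\pm w(r)$ is a root with image $\alpha$. Otherwise $\bar w$ fixes $\bar R$ pointwise, so $w$ acts as $\pm1$ on each component of $R$. Let $K$ be the lattice generated by the components on which it acts as $-1$. Since $K$ is primitive and $E$ is unimodular, $(1-w)E=2K^\vee$. So the image $\FF_2\alpha$ of $1-\bar w$ is $2K^\vee/2K$, and $K$ has discriminant $2$. Thus $K$ is of type $A_1$, $E_8+A_1$ or $E_7$. In the first two cases $\alpha\in\bar R$, and in the last $\alpha=\nu$. Conversely, the same computation shows that $-1\in W(E_7)$ induces $t_\nu$.
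\end{proof}

\section{Moduli spaces of polarized Enriques surfaces as modular varieties}\label{sec:polarized}

The space $\cM^a_{\En,h}$ is constructed in \cite[Theorem 3.2]{GH}, and it does not change if $h$ is replaced by a multiple. The space $\widehat\cM^a_{\En,h}$ is the coarse moduli space of pairs $(S,\cL)$, as in \cite[\S4]{GH}. It is normal of pure dimension $10$, because these pairs have unobstructed deformations and finite automorphism groups.

\begin{theorem}\label{theo:modular}
Let $h\in E$ have positive degree and put $R=R(h)$. Then $\cM^a_{\En,h}=\cM^a_{R,0}$. If $h\notin2E$, then $\widehat\cM^a_{\En,h}\cong\cM^a_{R,\bar h}$. If $h\in 2E$, then $\widehat\cM^a_{\En,h}$ is the disjoint union of two copies of $\cM^a_{R,0}$.
\end{theorem}
\begin{proof}
Since the stabilizer of $h$ is $W(R)$, the group $\Gamma_h^+$ of \cite{GH} is $\Gamma_{R,0}$. By definition, $\cM^a_{\En,h}$ is obtained by removing $\cH_{-2}$ and the hyperplanes $H_{\delta-\rho(\delta)}$, where $\delta\in L_{\Kthree}$ is a $-2$-vector orthogonal to $\rho(\delta)$ and to $h\in M$. These $\delta$ are precisely the vectors $(r+l)/2$, where $r\in R$ is viewed in $M$ and $l\in N$ is an even $-4$-vector of class $\bar r$. Hence the hyperplanes make up $\cH_R$, which proves the first claim.

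Let $p\colon\widetilde S\to S$ be the K3 cover of an Enriques surface. By a marking we mean an isometry $H^2(\widetilde S,\ZZ)\cong L_{\Kthree}$ which takes the covering involution to $\rho$ and the period into $\cD_N$. We have $p^*p_*=1+\rho$ and $p_*\rho=p_*$, so the kernel of the Gysin map $p_*\colon L_{\Kthree}\to H^2(S,\ZZ)$ lies between $(1-\rho)L_{\Kthree}=2N^\vee$ and $N$. Beauville \cite[Proposition 3.6 and Corollary 5.5]{Bea} showed that $p_*$ is surjective and that its kernel in $N/2N^\vee$ is generated by $e+f$. Thus a marking identifies $\Pic(S)$ with
$$
\cP=L_{\Kthree}/N_0 .
$$
The canonical class corresponds to the generator $k$ of $N/N_0$, and $\cP/\langle k\rangle=E$. The orthogonal projection $L_{\Kthree}\to N^\vee$ is surjective, with kernel $M=(1+\rho)L_{\Kthree}\subset 2L_{\Kthree}+N_0$. It therefore induces an isomorphism $\cP/2\cP\cong\widehat V$, which is compatible with the maps to $V$.

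Let $C$ be the group of isometries of $L_{\Kthree}$ which commute with $\rho$, fix $h$ and preserve $\cD_N$. Restriction to $N$ maps $C$ onto $\Gamma_{R,0}$. The group $C$ permutes the two lifts $\tilde h,\tilde h+k\in\cP$ of $h$, and these remain distinct in $\widehat V$. Hence $g\in C$ fixes $\tilde h$ if and only if $g|_N\in\Gamma_{R,\bar h}$.

The pairs $(S,\cL)$ which have a marking taking $\cL$ to $\tilde h$ form an open and closed subset $\cM(\tilde h)$ of $\widehat\cM^a_{\En,h}$. By what we have just seen, there is a well defined period map $\cM(\tilde h)\to\cM^a_{R,\bar h}$. It is a morphism by Borel's extension theorem, as in \cite[Proposition 4.1]{GH}. By \cite[Theorem 3.2]{GH} every point outside $\cH_{-2}\cup\cH_R$ is the period of a marked surface on which $h$ is ample, so the map is surjective. If two pairs have the same image, then there is a Hodge isometry between their K3 covers which commutes with the involutions, matches the ample classes, and takes $\cL$ to $\cL'$ under the Gysin maps. By the strong Torelli theorem it comes from an isomorphism of the covers, and this descends to an isomorphism of the pairs. So the period map is a bijective morphism between normal varieties of pure dimension $10$, and hence an isomorphism.

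Finally $\widehat\cM^a_{\En,h}=\cM(\tilde h)\cup\cM(\tilde h+k)$. The two sets coincide if $C$ moves $\tilde h$ and are disjoint otherwise. By (\ref{equ:eichler}) the first case occurs exactly when $\bar h\ne0$.
\end{proof}

In particular we recover Knutsen's connectedness theorem \cite[Theorem 1.1]{Kn}, which he proved by degeneration.

\section{Modular forms and discrepancies}\label{sec:forms}

In this section we fix an admissible pair and write $\Gamma=\Gamma_{R,c}$, $X=\cM_{R,c}$ and $X^a=\cM^a_{R,c}$. Let $\Delta=X\setminus X^a$. Let $B$ be the image of $\cH_\nu$ if $R$ has a component $E_7$, and $B=0$ otherwise. We regard both as reduced divisors. The Baily--Borel compactification $X^*$ is normal and projective, with boundary of dimension $1$. Modular forms of weight $1$ define an ample $\QQ$-divisor class $\lambda$ on it, and Lemma \ref{lem:ramification} gives
\begin{equation}\label{equ:canonical}
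K_{X^*}+\tfrac12(\Delta+B)\sim_\QQ10\lambda .
\end{equation}

A {\em divisor over $X$} is a prime divisor $T$ on a smooth projective variety with a birational morphism to $X^*$. We identify two such divisors if they define the same valuation. The image of $T$ in $X^*$ is its {\em centre}.

A {\em fractional form} is a formal root $F=F_1^{1/n}$ of a non-zero meromorphic modular form $F_1$ for $\Gamma$. Its weight $k$ and its Petersson norm $\|F\|=|F|(Z,\bar Z)^{k/2}$ have the obvious meaning, and we call it holomorphic or cuspidal if $F_1$ is. Cuspidal forms have bounded norm. Near any point of $X^*$, a power of $F$ is the product of a rational function and a holomorphic modular form which does not vanish there. So $F$ has a $\QQ$-Cartier divisor on $X^*$, and we let $v_T(F)$ be the coefficient of $T$ in its pull-back. For example, a simple zero along a component of the ramification divisor gives $v_T(F)=1/2$ for its image $T$. If $v_T(F)\ge0$ for all prime divisors of $X$, then $F$ is holomorphic. By Koecher's principle we then have $v_T(F)\ge0$ for all $T$ over $X$, with equality exactly when $F$ does not vanish identically on the centre.

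Let $dZ$ be the holomorphic volume element of a tube domain realization of $\cD_N$. If $F$ has weight $10$, then $\omega=F\,dZ$ is a formal root of a rational pluricanonical form on $X$, and all such roots arise in this way. The number $a_T(\omega)=1+\ord_T(\omega)$ depends only on $\omega$ and on the valuation. We have
\begin{equation}\label{equ:aT}
a_T(F\,dZ)=A(T)+v_T(F),
\end{equation}
where $A(T)$ is independent of $F$. It is the log discrepancy of $T$ for the pair in (\ref{equ:canonical}). Thus $A(T)=1/2$ for the components of $\Delta+B$, and $A(T)=1$ for the other prime divisors of $X$.

We first show that no log discrepancy lies strictly between $0$ and $1/2$. This is an estimate of Reid--Tai sums, in the spirit of \cite[\S2]{GHS}.

\begin{lemma}\label{lem:gap}
Let $T$ be a divisor over $X$ with $A(T)<1/2$.
\begin{itemize}
\item[\rm(i)] We have $A(T)=0$, and the centre of $T$ lies in the boundary.
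\item[\rm(ii)] Let $F_1,\dots,F_n$ be holomorphic modular forms for $\widetilde\Orth^+(N)$ with trivial character, whose product $F$ is a fractional form for $\Gamma$. If at least $m$ of them vanish identically on each rational boundary component of $\cD_N$, then $v_T(F)\ge m/2$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose a projective toroidal compactification $\overline X$ whose fans are regular, and so fine that an element preserving a cone fixes it pointwise \cite{AMRT}. Locally $\overline X$ is the quotient of a smooth chart by a finite group. At an interior point the chart is $\cD_N$, and we put $\Lambda=1$. At a boundary point the chart is a partial compactification of $\Lambda\backslash\cD_N$ by a normal crossing divisor, where $\Lambda$ consists of the elements of $\Gamma$ in the centre of the unipotent radical of the stabilizer of the cusp. The finite group consists of classes of elements of $\Gamma$ modulo $\pm\Lambda$. In tube coordinates adapted to the cusp, $dZ$ generates the log canonical sheaf of the chart, and holomorphic modular forms become holomorphic functions on it.

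We may assume that $T$ lies on a model dominating $\overline X$. Take coordinates $(t,y_1,\dots,y_9)$ at a general point of $T=\{t=0\}$. The map to $\overline X$ lifts to a map $\psi$ into a chart, which is holomorphic in $y$ and a root of $t$. Its monodromy around $T$ is an element $g$ of the finite group. Choose coordinates $z_1,\dots,z_{10}$ on the chart which diagonalize $g$ and in which the boundary is $z_{k+1}\cdots z_{10}=0$. For $j\le k$ let $z_j\circ g=\exp(2\pi i\theta_j)z_j$ with $0\le\theta_j<1$, and put $\theta_j=0$ for $j>k$. The numbers $\exp(2\pi i\theta_j)$ are the eigenvalues of $g$ on the logarithmic tangent space. For $j\le k$ the function $z_j\circ\psi$ is $t^{\theta_j}$ times a holomorphic function of $(t,y)$. For $j>k$ it is a power of $t$ times a unit. Hence
$$
\psi^*dZ=t^{\Sigma}\,u(t,y)\,\frac{dt}{t}\wedge dy_1\wedge\dots\wedge dy_9,\qquad \Sigma=\sum_j\theta_j,
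$$
with $u$ holomorphic. It follows that $A(T)=\Sigma+\ord_T(u)$, and so $\Sigma<1/2$.

Let $\gamma\in\Gamma$ represent $g$. Its eigenvalues on $N$ are roots of unity, and they can be listed as $\xi,\bar\xi,\beta_1,\dots,\beta_{10}$ with $\exp(2\pi i\theta_j)=\beta_j/\xi$. In the interior, $\xi$ is the eigenvalue on the period line. At a $0$-dimensional cusp, $\xi=\pm1$ is the eigenvalue on the isotropic line $J$ and the $\beta_j$ are those on $J^\perp/J$. At a $1$-dimensional cusp, $\xi$ and $\bar\xi$ are the eigenvalues on the isotropic plane $J$, and the $\beta_j$ are the eight eigenvalues on $J^\perp/J$ together with $\bar\xi$ and $\xi$. The last two belong to the direction of the modular curve and to the logarithmic direction.

After a change of sign of $\gamma$ we have $\xi=\exp(-i\phi)$ with $0\le\phi<\pi$. The argument $2\pi\theta_j-\phi$ of $\beta_j$ lies in $[-\phi,\pi-\phi)$. The family $(\beta_j)$ is stable under complex conjugation, so these arguments lie in $[-\phi,\phi]$ and have sum $0$. This gives $10\phi=2\pi\Sigma<\pi$. Thus $|1-\zeta|<1$ for every eigenvalue $\zeta$ of $\gamma$. The eigenvalues form a Galois-stable set of algebraic integers, so they are all equal to $1$. A unipotent element of $\Gamma$ with a positive power in $\Lambda$ lies in $\Lambda$, and hence $g=1$. Therefore $A(T)$ is a non-negative integer, that is, $A(T)=0$. In an interior chart $\psi^*dZ$ would be holomorphic, giving $A(T)\ge1$. This proves (i).

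For (ii) let $\gamma\in\Lambda$. The image of $(\gamma-1)^2$ lies in an isotropic line. So $\bar\gamma^2=1+(\bar\gamma-1)^2$ has the form $z\mapsto z+\ell(z)w$, with $\ell$ linear and $q(w)=0$. Since it preserves $q$, the function $\ell(z)b(z,w)$ vanishes identically, which forces $\ell=0$ or $w=0$. Thus $\gamma^2\in\widetilde\Orth^+(N)$. Consequently each $F_i\circ\psi$ is a single-valued bounded holomorphic function of $(t^{1/2},y)$. At least $m$ of these functions tend to $0$ with $t$, and so are divisible by $t^{1/2}$. Since $v_T(F)$ is the order in $t$ of $F\circ\psi$, the claim follows.
\end{proof}

We now use the Borcherds--Enriques form $\Phi_4$, see \cite{Bor} and \cite[Lemma 5.4 and its proof]{GH}. It has weight $4$ for $\Orth^+(N)$, with a binary character, and its divisor is $\cH_{-2}$ with multiplicity one. In terms of the lattice $L=N^\vee(2)\cong 2U\oplus D_8(-1)$, it has trivial character on the stable group $\widetilde\Orth^+(L)$, and its divisor consists of the $H_x$ with $x\in L^\vee$ and $x^2=-1$.

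Let $I\subset V$ be a subspace of dimension $4$ on which $q$ vanishes. Then $I^\perp/I$ is a hyperbolic plane. So $I^\perp\setminus I$ consists of $16$ non-isotropic vectors, which form a coset of $I$, and a set $S_I$ of $32$ isotropic vectors. The preimage $N_I\subset N^\vee$ of $I$ is an even lattice with the signature and discriminant form of $L$, and so is isometric to $L$ by \cite{Nik}. Since $\widetilde\Orth^+(N)\subset\widetilde\Orth^+(N_I)$, the form $\Phi_4$ for $N_I$ is a modular form $F_I$ of weight $4$ for $\widetilde\Orth^+(N)$, with trivial character and
\begin{equation}\label{equ:FI}
\operatorname{div}_{\cD_N}F_I=\sum_{\alpha\in I^\perp,\ q(\alpha)=1}\cH_\alpha .
\end{equation}
These are the forms of Kond\=o \cite{Kon}. Let $\cI$ be the set of all $I$ if $B=0$, and the set of all $I$ orthogonal to $\nu$ if $B\ne0$. The group $\Gamma$ permutes $\cI$, and so it permutes the $F_I$ up to constants. Hence
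$$
\Psi=\Bigl(\prod_{I\in\cI}F_I\Bigr)^{1/|\cI|}
$$
is a holomorphic fractional form of weight $4$ for $\Gamma$.

\begin{lemma}\label{lem:Psi}
The form $\Psi$ is cuspidal. Its order along each hyperplane of $\cH_{-2}\cup\cH_R$ is at most $1/17$, and if $B\ne0$ its order along $\cH_\nu$ is $1$. If $A(T)=0$, then $v_T(\Psi)>1/4$.
\end{lemma}
\begin{proof}
We count with the help of Witt's theorem. If $B=0$, a given non-isotropic vector lies in $I^\perp$ for a proportion $16/496$ of all $I$, and a given non-zero isotropic vector lies in $S_I$ for a proportion $32/527$. Now let $B\neq 0$. The non-isotropic vectors of $I^\perp$ are $\nu$ and $15$ of the $255$ other non-isotropic vectors orthogonal to $\nu$. The set $S_I$ consists of $32$ of the $272$ isotropic vectors not orthogonal to $\nu$. The stabilizer of $\nu$ is transitive on both of these sets. With (\ref{equ:FI}) this gives the orders. It also shows that, in either case, a given vector lies in $S_I$ for a proportion of at most $2/17$ of the $I\in\cI$.

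Let $J\subset N\otimes\QQ$ be an isotropic plane. The image of $J\cap N^\vee$ in $V$ is isotropic and has at most three non-zero elements. So it misses $S_I$ for a proportion of at least $11/17$ of the $I\in\cI$. For these $I$ we have $J\cap N_I^\vee=J\cap N_I$, and therefore $N_I=2U\oplus K$ with $J$ in the span of the two hyperbolic planes. Adjoining the non-isotropic discriminant class to $K$ gives an odd definite unimodular lattice of rank $8$, which must be $\ZZ^8(-1)$. Thus $N_I^\vee$ contains a $-1$-vector $x$ orthogonal to $J$. The boundary component of $J$ lies in the closure of $H_x$, and so $F_I$ vanishes on it. Every $0$-dimensional cusp lies in the closure of a $1$-dimensional one. Hence $\Psi$ is cuspidal, and Lemma \ref{lem:gap}(ii) gives $v_T(\Psi)\ge11/34$.
\end{proof}

The next lemma provides a form with a pole along one prescribed component of $\Delta$. Series of this type appear in \cite[\S5]{Loo1}.

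\begin{lemma}\label{lem:Poincare}
For each component $T$ of $\Delta$ there is a fractional form $P$ of weight $1$ with $v_T(P)=-1/2$, such that $v_{T'}(P)\ge0$ for all other prime divisors $T'$ of $X$ and for all divisors $T'$ over $X$ with $A(T')=0$.
\end{lemma}
\begin{proof}
Let $T$ be the image of $H_\delta$, with $\delta\in N$ primitive, and put
$$
P(Z)=\Bigl(\sum_{x\in\Gamma\delta}(Z,x)^{-14}\Bigr)^{1/14}.
$$
Let $r(x,Z)$ be the length of the projection of $x$ to the positive plane of $Z$. Up to a constant it equals $|(Z,x)|/(Z,\bar Z)^{1/2}$. Since $x^2$ is fixed, it grows like a euclidean norm of $x$, locally uniformly in $Z$. As $N$ has rank $12$, the series converges to a meromorphic modular form of weight $14$. It has poles of order exactly $14$ along the $H_x$ with $x\in\Gamma\delta$, and no others. It remains to treat the divisors with $A(T')=0$.

Put $\varphi(r)=\min(r^{-1},r^{-14})$. Separating the terms with $r\le1$ from the others, we see that $\|P\|$ is bounded by a constant multiple of $1+\sum_x\varphi(r(x,Z))$. Let $d\mu$ be the invariant measure. The stabilizer of $\delta$ in $\Gamma$ has finite covolume in $\Orth(2,9)$. So the integral of this sum over $X$ unfolds to an integral over the real quadric $x^2=\delta^2$:
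$$
\int_X\sum_{x\in\Gamma\delta}\varphi(r(x,Z))\,d\mu=\mathrm{const}\cdot\int_0^\infty\varphi(r)\,r\,(r^2+|\delta^2|)^4\,dr<\infty .
$$
Hence $\|P\|$ is integrable on $X$.

Choose holomorphic fractional forms $G$ and $G_0$ of weight $19/2$, with $v_{T'}(G)=0$ and $G_0$ cuspidal. For rational $0<\varepsilon<1$ the form $G^{1-\varepsilon}G_0^\varepsilon$ is cuspidal, so $\omega=P^{1/2}G^{1-\varepsilon}G_0^\varepsilon\,dZ$ is square integrable. This implies
$$
0<a_{T'}(\omega)=\tfrac12v_{T'}(P)+\varepsilon\, v_{T'}(G_0),
$$
and we let $\varepsilon$ tend to $0$.
\end{proof}

Let $T$ be a component of $\Delta$, let $\kappa\le1/17$ be the order of $\Psi$ along the hyperplanes over $T$, and let $s\in\{0,1\}$. A {\em test form of type $(T,s)$} is a form
$$
\omega=\Psi^2P^{2\kappa+s}G\,dZ ,
$$
where $P$ is as in Lemma \ref{lem:Poincare} and $G$ is any holomorphic fractional form of weight $2-2\kappa-s$ with $v_T(G)=0$. This weight is positive. Since $\lambda$ is ample, the restrictions to $T$ of the quotients of two test forms of the same type, raised to suitable powers, generate a field of transcendence degree $9$.

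\begin{proposition}\label{prop:test}
A test form $\omega$ of type $(T,s)$ has the following properties.
\begin{itemize}
\item[\rm(a)] $a_T(\omega)=(1-s)/2$.
\item[\rm(b)] $a_{T'}(\omega)\ge1$ for every prime divisor $T'$ of $X^a$.
\item[\rm(c)] $a_{T'}(\omega)\ge1/2$ if $T'\ne T$ is a component of $\Delta$, or if $A(T')=0$.
\item[\rm(d)] If $s=0$, then $a_{T'}(\omega)\ge1/2$ for every divisor $T'$ over $X$.
\end{itemize}
\end{proposition}
\begin{proof}
The first three claims follow from (\ref{equ:aT}) and Lemmas \ref{lem:Psi} and \ref{lem:Poincare}: the factor $\Psi^2$ contributes $\kappa$ along $T$, it contributes $1$ along $B$, and it contributes more than $1/2$ when $A(T')=0$. For $s=0$ the form $\Psi^2P^{2\kappa}G$ is holomorphic, so $a_{T'}(\omega)\ge A(T')$. If $A(T')<1/2$, then $A(T')=0$ by Lemma \ref{lem:gap}, and (c) applies.
\end{proof}

Finally we need a special case of Looijenga's Koecher principle for arrangement complements \cite{Loo2}, for which we give a direct proof.

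\begin{lemma}\label{lem:Koecher}
A rational function on $X$ with poles only along $B$ is constant.
\end{lemma}
\begin{proof}
Two even $-4$-vectors of class $\nu$ are congruent modulo $2N$, so their product is divisible by $4$. Hence they are orthogonal if their hyperplanes are distinct and meet. Suppose three distinct hyperplanes $H_l,H_{l'},H_{l''}$ of $\cH_\nu$ had a common point. Then $(l+l')/2$ and $(l+l'')/2$ would be $-2$-vectors of $N$ with product $-1$, contrary to Lemma \ref{lem:N0}.

Now assume that the function, pulled back to $\cD_N$, has a pole of order $j>0$ along $H_l$. Multiplying by $(Z,l)^j$ and restricting, we get a non-zero meromorphic modular form of weight $-j$ on the $9$-dimensional domain $H_l$. Its weight is negative, so it must have a pole, and this lies along some $H_l\cap H_{l'}$ with $H_{l'}\subset\cH_\nu$. Repeating the step gives a non-zero modular form of negative weight on the $8$-dimensional domain $H_l\cap H_{l'}$. This form is holomorphic, since no third hyperplane meets the domain, and we have a contradiction. So the function has no poles on $X^*$.
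\end{proof}

\section{Isomorphisms between the moduli spaces}\label{sec:rigid}

\begin{theorem}\label{theo:rigid}
Let $(R,c)$ and $(R',c')$ be admissible pairs. Every biholomorphic map $\cM^a_{R,c}\to\cM^a_{R',c'}$ is induced by an element $g\in\Orth^+(N)$ with $\bar g(\bar R)=\bar R'$ and $\bar g(c)=c'$.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{sec:forms}, with primes for the second pair, and denote the map by $\Theta\colon X^a\to X'^a$.

\smallskip
{\em Step 1: $\Theta$ is algebraic.} We use integrable pluricanonical forms, as in Sakai \cite{Sak}. Let $G$ be a holomorphic fractional form of weight $6$ for $\Gamma'$. By Lemma \ref{lem:Psi} the form $\omega=\Psi'G\,dZ$ is square integrable and has no pole along any divisor of $X'^a$. For suitable $m$ the pull-back $\Theta^*\omega^m$ is therefore a holomorphic $m$-canonical form of class $L^{2/m}$ on the smooth locus of $X^a$. By the mean value inequality it has poles of order at most $m$ along the boundary of a normal crossing compactification, so it is rational. The quotients of such forms $\omega^m$ generate the function field of $X'$. Hence the holomorphic map $\Theta$ is rational, and so it is a morphism. The same holds for $\Theta^{-1}$. From now on we use $\Theta$ to identify the function fields, and with them the divisors over $X$ and over $X'$.

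\smallskip
{\em Step 2: $\Delta$ and $\Delta'$ have the same components.} Let $T$ be a component of $\Delta$ and $s\in\{0,1\}$. Consider the condition
\begin{equation}\label{equ:star}
\begin{array}{c}
a_{T'}(\omega)\ge1/2\ \text{ for all components $T'$ of $\Delta'$}\\
\text{and all test forms $\omega$ of type $(T,s)$.}
\end{array}
\end{equation}
We claim that it implies $A'(T)\le(1-s)/2$, and that in the case of equality $T$ is a component of $\Delta'$.

To see this, write a test form as $\omega=F'dZ$, with $F'$ a fractional form for $\Gamma'$. By (\ref{equ:star}) and Proposition \ref{prop:test}(b) we have $a_{T'}(\omega)\ge A'(T')$ for all prime divisors $T'$ of $X'$. So $F'$ is holomorphic, and $A'(T)\le a_T(\omega)=(1-s)/2$. If equality holds, then none of these forms $F'$ vanishes identically on the centre of $T$ in $X'^*$. The restrictions to $T$ of their quotients then come from this centre. They generate a field of transcendence degree $9$, so the centre is a divisor of $X'$. It cannot meet $X'^a\cong X^a$, and the claim follows.

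For $s=0$ condition (\ref{equ:star}) holds by Proposition \ref{prop:test}(d). By the claim and Lemma \ref{lem:gap}, either $T$ is a component of $\Delta'$ or $A'(T)=0$. By symmetry, each component $T'$ of $\Delta'$ is a component of $\Delta$ or has $A(T')=0$.

Suppose $A'(T)=0$. Then $T$ is not a component of $\Delta'$, so Proposition \ref{prop:test}(c) shows that (\ref{equ:star}) holds for $s=1$. We are in the case of equality, and so $T$ is a component of $\Delta'$, a contradiction. This and the symmetric argument complete the step. In particular $\Theta$ extends to an isomorphism in codimension one between $X^*$ and $X'^*$, and we can identify their Weil divisors and class groups.

\smallskip
{\em Step 3: $B=B'$.} For a $\QQ$-divisor $D$ on $X^*$ put $\deg D=D\cdot\lambda^9/\lambda^{10}$. This number is preserved under pull-back to a subgroup of finite index. Let $\Delta_{-2}\subset\Delta$ be the image of $\cH_{-2}$. The form $\Phi_4$ gives $\Delta_{-2}\sim_\QQ8\lambda$, and in the same way $\Delta'_{-2}\sim_\QQ8\lambda'$. The divisors $\cH_\alpha$ are permuted transitively by $\Orth^+(N)$. By (\ref{equ:FI}) a modular form whose divisor consists of $n$ of them, each with multiplicity one, therefore has weight $n/4$. Likewise, a part of the branch divisor which is covered by $n$ of them has degree $n/2$.

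By symmetry we may assume that $B\ne0$. Then $\deg B=1/2$, and $R$ is the sum of $E_7$ and a root system of rank at most $2$. Accordingly
$$
\Delta=\Delta_{-2}+\Delta_1+\Delta_2,\qquad \deg\Delta_{-2}=8,\quad \deg\Delta_1=\tfrac{63}2,\quad\deg\Delta_2\le\tfrac32 .
$$
For $c=0$ the divisors $\Delta_{-2}$ and $\Delta_1$ are irreducible, the second because $W(E_7)$ is transitive on roots. For $c\neq0$ each is irreducible or has two components exchanged by $\Gamma_{R,0}/\Gamma$. So their components have degree at least $4$ and $63/4$ respectively.

By (\ref{equ:canonical}) and Step 2 we have
\begin{equation}\label{equ:BB}
10\lambda-\tfrac12B\sim_\QQ10\lambda'-\tfrac12B' .
\end{equation}
Put $d=\deg\lambda'$, so that $10d=39/4+\frac12\deg B'$. The form $\Psi'$ shows that $4\lambda'-\frac12B'$ is effective, and thus $0\le\frac12\deg B'\le4d$. It follows that
$$
\tfrac{39}{5}\le 8d=\deg\Delta'_{-2}\le13 .
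$$
Now $\Delta'_{-2}$ is a union of components of $\Delta$. By the upper bound it contains no component of $\Delta_1$. By the lower bound it contains all of $\Delta_{-2}$, since otherwise its degree would be at most $4+3/2$. So $d\ge1$, which gives $B'\neq0$. We can therefore exchange the roles of $X$ and $X'$, and we find $\Delta_{-2}=\Delta'_{-2}$. Hence $\lambda\sim_\QQ\lambda'$, and $B\sim_\QQ B'$ by (\ref{equ:BB}). Lemma \ref{lem:Koecher} now gives $B=B'$.

\smallskip
{\em Step 4: $\Theta$ lifts to $\cD_N$.} We remove closed subsets of codimension at least $2$ from $X$ and $X'$, so that $\Theta$ becomes an isomorphism and all remaining stabilizers in $\Gamma/\pm1$ and $\Gamma'/\pm1$ are trivial or generated by one reflection. The preimages in $\cD_N$ of the two open sets are simply connected. By Steps 2 and 3, both are universal covers of the same orbifold, which has order $2$ along $\Delta+B$. So $\Theta$ lifts to a biholomorphic map between them. The domain $\cD_N$ has a bounded convex realization. By Riemann's extension theorem and the maximum principle, the lift and its inverse extend to self-maps of $\cD_N$. The resulting automorphism of $\cD_N$ is given by an element $g\in\Orth^+(N\otimes\RR)$, which satisfies
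$$
g\Gamma g^{-1}=\Gamma',\qquad g(\cH_{-2}\cup\cH_R)=\cH_{-2}\cup\cH_{R'} .
$$

\smallskip
{\em Step 5: $g$ is integral.} For a $-2$-vector $\delta\in N$, either $g(\delta)$ is a $-2$-vector of $N$, or $\sqrt2\,g(\delta)$ is an even $-4$-vector with class in $\bar R'$. Since $\sqrt2$ is irrational, the same alternative holds for any two $-2$-vectors which are not orthogonal. By Lemma \ref{lem:N0} it is then the same for all of them.

In the second case $\sqrt2\,g$ is rational, so $g(\cH_R)\subset\cH_{-2}$ and $g(\cH_{-2})=\cH_{R'}$. Then $\Phi_4\circ g^{-1}$ is a modular form of weight $4$ for $\Gamma'$ with divisor $\cH_{R'}$, and the degree computation of Step 3 gives $|\bar R'|=16$. As $R'$ has rank at most $9$, it contains two roots with product $1$. Viewed in $E(2)\subset N$, they are even $-4$-vectors $l,l'$ with classes in $\bar R'$ and $(l,l')=2$. So $g^{-1}(l)/\sqrt2$ and $g^{-1}(l')/\sqrt2$ are $-2$-vectors of $N$ with product $1$, contrary to Lemma \ref{lem:N0}.

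Thus $g$ takes $-2$-vectors of $N$ to $-2$-vectors of $N$, and by symmetry so does $g^{-1}$. By Lemma \ref{lem:N0} we get $g\in\Orth^+(N)$. Now $g(\cH_R)=\cH_{R'}$ gives $\bar g(\bar R)=\bar R'$, and $g\Gamma g^{-1}=\Gamma'$ gives $\bar g(c)=c'$ by (\ref{equ:eichler}).
\end{proof}

Conversely every $g$ as in the theorem induces an isomorphism, and we obtain

\begin{corollary}\label{cor:rigid}
The varieties $\cM^a_{R,c}$ and $\cM^a_{R',c'}$ are isomorphic, algebraically or analytically, if and only if the two pairs are equivalent. Moreover
$$
\Aut(\cM^a_{R,c})=\{g\in\Orth^+(N)\mid\bar g(\bar R)=\bar R,\ \bar g(c)=c\}/\Gamma_{R,c}.
$$
In particular the moduli space $\cM^a_{\emptyset,0}$ of Enriques surfaces with a level-$2$ structure has automorphism group $\Orth(V)$.
\end{corollary}

\section{The number of moduli spaces}\label{sec:count}

It remains to classify admissible pairs. Let $V_R^0=V_R\cap V_R^\perp$. The map $\bar x\mapsto x/2$ identifies $V_R^0$ with the $2$-torsion subgroup of $Q^\vee/Q$. A vector $h$ with $R(h)=R$ is inner exactly when $\bar h\in V_R^0$, and then $\bar h$ corresponds to $\eta(h)$.

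\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Suppose an element of $\Orth(V)$ takes $\bar R$ to $\bar R'$. It takes the classes of a basis of $R$ to classes of roots of $R'$. The mutual products of these roots lie in $\{0,\pm1\}$ and have the same parity as those of the basis. The Dynkin diagram is a forest, so we can choose the signs of the roots to make the two Gram matrices equal. This gives an embedding $R\to R'$, which is bijective because $|R|=|R'|$. So the given map $V_R\to V_{R'}$ comes from an isomorphism of root systems.

Conversely, an isomorphism $R\cong R'$ induces an isometry $V_R\to V_{R'}$. If $c\in V_R^\perp\setminus V_R$ and $c'\in V_{R'}^\perp\setminus V_{R'}$ satisfy $q(c)=q(c')$, we can extend it by $c\mapsto c'$. By Witt's theorem every isometry between subspaces extends to $V$.

Hence $(R,c)$ and $(R',c')$ are equivalent in exactly two cases. Either $c\in V_R^0$, $c'\in V_{R'}^0$ and an isomorphism $R\cong R'$ takes $c$ to $c'$; or $c\notin V_R^0$, $c'\notin V_{R'}^0$, $R\cong R'$ and $q(c)=q(c')$. The theorem follows from Theorem \ref{theo:modular} and Corollary \ref{cor:rigid}.
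\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
By Theorem \ref{theo:modular}, Corollary \ref{cor:rigid} and the remark after Definition \ref{def:pair}, we have to show that there are $87$ classes of admissible pairs with $c=0$ and $265$ with $c\ne0$.

The classes with $c=0$ correspond to the types of the finite Dynkin subdiagrams on $r_0,\dots,r_9$. The subdiagrams of $A_n$ are the sums $\sum A_{k_i}$ for which $m:=\sum(k_i+1)\le n+1$. A subdiagram which omits one of $r_0,r_2,r_3,r_4$ is any subdiagram of
$$
A_9,\qquad A_8+A_1,\qquad A_6+A_2+A_1,\qquad A_5+A_4 .
$$
This gives all $42$ sums with $m\le10$, ten sums with $m=11$ and four with $m=12$. A subdiagram which contains these four vertices consists of the first summand and any subdiagram of the second summand in one of
$$
D_4+A_4,\ \ D_5+A_4,\ \ D_6+A_2,\ \ D_7+A_1,\ \ D_8,\ \ D_9,\ \ E_6+A_3,\ \ E_7+A_2,\ \ E_8+A_1 .
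$$
This gives $7+7+3+2+1+1+5+3+2=31$ further types. The total is $87$, in agreement with the number of groups found in \cite{DH}.

For a given $R$, the number of classes with $c\neq0$ is $s+t$. Here $s$ is the number of $\Aut(R)$-orbits of elements of order $2$ in $Q^\vee/Q$, and $t$ is the number of values of $q$ on $V_R^\perp\setminus V_R^0$.

We first compute $s$. For an irreducible root system, the number of orbits on the $2$-torsion subgroup is $1$ for $A_{2k}$, $E_6$, $E_8$, it is $2$ for $A_{2k-1}$, $D_4$, $D_5$, $D_7$, $D_9$, $E_7$, and it is $3$ for $D_6$, $D_8$. Only components of type $A$ can be repeated, and $n$ copies of $A_{2k-1}$ give $n+1$ orbits. The number $s+1$ is the product of the contributions of the different types of components.

To compute $t$, put $\mu=\dim V_R+\dim V_R^0$. This is the sum over the components of the rank rounded up to an even number, except that $D_{2k}$ contributes $2k+2$. The form $b$ is non-degenerate on $V_R^\perp/V_R^0$, which has dimension $10-\mu$. So $t=0$ if $\mu=10$. If $\mu<10$, then $t=2$ with one exception: we have $t=1$ if $\mu=8$, the form $q$ vanishes on $V_R^0$, and the plane $V_R^\perp/V_R^0$ has Arf invariant $1$. This Arf invariant equals that of $V_R/V_R^0$.

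The form $q$ is non-zero on $V_R^0$ exactly when $R$ has a component $A_1$, $A_5$, $A_9$, $D_6$ or $E_7$. Of the other components which can occur for $\mu=8$, those of type $A_2$, $A_3$, $A_4$, $D_4$, $D_5$, $E_6$ contribute $1$ to the Arf invariant, and those of type $A_6$, $A_7$, $A_8$, $D_7$, $E_8$ contribute $0$. Indeed, an even lattice of odd discriminant has Arf invariant $0$ exactly when its discriminant is $\pm1$ modulo $8$, and modulo their radicals $A_3$, $D_4$, $D_5$, $A_7$, $D_7$ give the same forms as $A_2$, $A_2$, $A_4$, $A_6$, $A_6$. It follows that $t=1$ precisely for $A_6+A_2$, $A_3+2A_2$ and $A_4+2A_2$.

Table \ref{table} lists the resulting values. The sum of all $s+t$ is $265$.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{7.4cm}|c|c|}
\hline
 & $R\,(s,t)$ & types & $\sum(s+t)$\\
\hline
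$m\le7$ & $\emptyset\,(0,2)$, $A_1\,(1,2)$, $A_2\,(0,2)$, $A_3\,(1,2)$, $A_1^2\,(2,2)$, $A_4\,(0,2)$, $A_2A_1\,(1,2)$, $A_5\,(1,2)$, $A_3A_1\,(3,2)$, $A_2^2\,(0,2)$, $A_1^3\,(3,2)$, $A_6\,(0,2)$, $A_4A_1\,(1,2)$, $A_3A_2\,(1,2)$, $A_2A_1^2\,(2,2)$ & 15 & 46\\
\hline
$m=8$ & $A_7\,(1,2)$, $A_5A_1\,(3,2)$, $A_4A_2\,(0,2)$, $A_3^2\,(2,2)$, $A_3A_1^2\,(5,2)$, $A_2^2A_1\,(1,2)$, $A_1^4\,(4,2)$ & 7 & 30\\
\hline
$m=9$ & $A_8\,(0,2)$, $A_6A_1\,(1,2)$, $A_5A_2\,(1,2)$, $A_4A_3\,(1,2)$, $A_4A_1^2\,(2,2)$, $A_3A_2A_1\,(3,2)$, $A_2^3\,(0,2)$, $A_2A_1^3\,(3,2)$ & 8 & 27\\
\hline
$m=10$ & $A_9\,(1,0)$, $A_7A_1\,(3,0)$, $A_6A_2\,(0,1)$, $A_5A_3\,(3,0)$, $A_5A_1^2\,(5,0)$, $A_4^2\,(0,2)$, $A_4A_2A_1\,(1,2)$, $A_3^2A_1\,(5,0)$, $A_3A_2^2\,(1,1)$, $A_3A_1^3\,(7,0)$, $A_2^2A_1^2\,(2,2)$, $A_1^5\,(5,0)$ & 12 & 41\\
\hline
$m=11$ & $A_8A_1\,(1,0)$, $A_6A_1^2\,(2,0)$, $A_5A_4\,(1,0)$, $A_5A_2A_1\,(3,0)$, $A_4A_3A_1\,(3,0)$, $A_4A_2^2\,(0,1)$, $A_4A_1^3\,(3,0)$, $A_3A_2A_1^2\,(5,0)$, $A_2^3A_1\,(1,2)$, $A_2A_1^4\,(4,0)$ & 10 & 26\\
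\hline
$m=12$ & $A_6A_2A_1\,(1,0)$, $A_4A_2A_1^2\,(2,0)$, $A_3A_2^2A_1\,(3,0)$, $A_2^2A_1^3\,(3,0)$ & 4 & 9\\
\hline
$D_4,D_5$ & for $n=4,5$: $D_n\,(1,2)$, $D_nA_1\,(3,2)$, $D_nA_2\,(1,2)$, $D_nA_3\,(3,0)$, $D_nA_1^2\,(5,0)$, $D_nA_4\,(1,0)$, $D_nA_2A_1\,(3,0)$ & 14 & 46\\
\hline
$D_{\ge6}$ & $D_6\,(2,2)$, $D_6A_1\,(5,0)$, $D_6A_2\,(2,0)$, $D_7\,(1,2)$, $D_7A_1\,(3,0)$, $D_8\,(2,0)$, $D_9\,(1,0)$ & 7 & 20\\
\hline
$E_n$ & $E_6\,(0,2)$, $E_6A_1\,(1,2)$, $E_6A_2\,(0,2)$, $E_6A_3\,(1,0)$, $E_6A_1^2\,(2,0)$, $E_7\,(1,2)$, $E_7A_1\,(3,0)$, $E_7A_2\,(1,0)$, $E_8\,(0,2)$, $E_8A_1\,(1,0)$ & 10 & 20\\
\hline
total & & 87 & 265\\
\hline
\end{tabular}
\caption{The root systems $R(h)$, written multiplicatively. Each gives one moduli space of numerically polarized Enriques surfaces and $s+t$ moduli spaces of primitively polarized ones.}\label{table}
\end{table}

\end{document}
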